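\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Generalized Ohm's Law at Arbitrary Hall Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In 1879 Edwin Hall found that a magnetic field turns the current away from the electric field. Since then the local Ohm's law of a planar metal has had two coefficients.

In 1984 Dorokhov \cite{Dorokhov} obtained the bimodal distribution of transmissions of a disordered wire. Ten years later Nazarov \cite{Nazarov,Limits} showed that it holds for a diffusive conductor of any shape. He reduced a nonlinear matrix diffusion equation to the Laplace equation and built a circuit theory on this reduction. It uses only the first of the two coefficients.

In 1997 Xiong, Read and Stone \cite{XRS}, following \cite{ML,KY}, worked out how the Hall coefficient enters quantum diffusion: it tilts the boundary condition at the edges. They computed the conductance and its variance to second order in the Hall angle.

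Nazarov's theory has since been extended to arbitrary connectors \cite{Connector} and to quasiballistic media \cite{GG}. The work closest to ours is by Khalaf, Skvortsov and Ostrovsky \cite{KSO}, who found the transmission distribution of a one-dimensional wire with a topological term. For a two-dimensional Hall conductor the conductance is known for every shape \cite{Wick,RG,AL}. To our knowledge, its transmission distribution has not been found for any shape with edges.

This article solves that problem for a uniform, simply connected planar conductor of {\it any shape} and at {\it any Hall angle}. The Laplace equation is replaced by a sine-Gordon equation, and this in turn by one algebraic identity between entire functions, which we prove to have exactly one admissible solution. The solution is implicit in general and explicit for wide samples and for long ones. It shows that the bimodal law fails for every such shape once the Hall angle is nonzero, and that a new shape-independent law holds instead. As in \cite{Nazarov}, we work to leading order in the inverse conductivity.

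The first section fixes notation. The second solves the semiclassical equations, and the third establishes the general law. The fourth states it as a set of circuit rules. Closed formulas are derived in the last section.

\section{Introduction}

\subsection{Ohm's law with a Hall term}

We measure conductances in units of $e^2/h$. The local law is
\begin{equation}
j_x=\sigma_{xx}{\cal E}_x-\sigma_H{\cal E}_y,\qquad
j_y=\sigma_{xx}{\cal E}_y+\sigma_H{\cal E}_x ,
\label{ohm}
\end{equation}
with constants $\sigma_{xx}=\sigma\cos\theta$ and $\sigma_H=\sigma\sin\theta$. The boundary of the sample consists of two ideal contacts separated by two insulating edges.

This problem and its matrix version below are conformally invariant. We therefore map the sample onto a rectangle $0<x<L$, $0<y<W$, with contacts at $x=0,L$. The shape enters only through $w=W/L$, and $\sigma_{xx}w$ is the conductance the sample would have without the Hall term. A mirror reflection reverses $\theta$, so we take $0\le\theta<\pi/2$.

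\subsection{Transmission distribution}

Write the transmissions as $T_n=\cosh^{-2}\xi_n$, with $\xi_n\ge0$. Their distribution is encoded in
\begin{equation}
I(\psi)=\Big\langle\sum_n\frac{T_n\sinh\psi}{1+T_n\sinh^2(\psi/2)}\Big\rangle
=\Big\langle\sum_n\big[\tanh(\tfrac\psi2+\xi_n)+\tanh(\tfrac\psi2-\xi_n)\big]\Big\rangle .
\label{def}
\end{equation}
This function is analytic for $|{\rm Im}\,\psi|<\pi$, so its values at $\psi>0$ determine it. The ``current'' of \cite{Nazarov} is $I_N(\phi)=-iI(i\phi)$. The density of channels is
\begin{equation}
n(\xi)=\pi^{-1}\,{\rm Im}\,I(2\xi+i\pi-i0).
\label{density}
\end{equation}
Nazarov's theorem states that at $\theta=0$ one has $I=G\psi$, or $n(\xi)=G$, where $G$ is the conductance.

\subsection{What the distribution determines}

If $I=G\psi+I_3\psi^3+\dots$, the shot noise is proportional to
\begin{equation}
\Big\langle\sum_nT_n(1-T_n)\Big\rangle=G/3+4I_3 .
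\label{noise}
\end{equation}
All higher cumulants of the current \cite{LL} follow from
\[
\Big\langle\sum_n\ln[1+T_n\sinh^2(\psi/2)]\Big\rangle=\frac12\int_0^\psi I\,d\psi' .
\]
The second form in (\ref{def}) also shows that, for large $\psi$, $I/2$ counts the channels with $\xi_n<\psi/2$. The cutoff is smoothed over a range of order one.

\section{Semiclassical method for a Hall conductor}

\subsection{Matrix current}

We take the semiclassical equations from earlier work. They are the saddle-point equations of the sigma model with Pruisken's topological term \cite{Pruisken,XRS}, with the twisted contact conditions of \cite{Nazarov,Rejaei,KSO}. A traceless $2\times2$ matrix $Q(x,y)$, with $Q^2=1$, carries the current
\begin{equation}
\hat\jmath_x=\sigma_{xx}Q\partial_xQ-\sigma_H\partial_yQ,\qquad
\hat\jmath_y=\sigma_{xx}Q\partial_yQ+\sigma_H\partial_xQ .
\label{current}
\end{equation}
It satisfies
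\begin{equation}
{\rm div}\,\hat\jmath=0,\qquad \hat\jmath_y|_{y=0,W}=0,\qquad
Q|_{x=0}=Q_L,\qquad Q|_{x=L}=Q_R,
\label{problem}
\end{equation}
where $Q_L$, $Q_R$ are constant and $\frac12{\rm Tr}\,Q_LQ_R=\cosh\psi$. The total current gives the function (\ref{def}) through the connector formula \cite{Connector},
\begin{equation}
\int_0^W\hat\jmath_x\,dy=I(\psi)\,\frac{[Q_L,Q_R]}{2\sinh\psi}.
\label{connector}
\end{equation}

The physical solution has square-integrable gradient and is the branch that starts from a constant $Q$ at $\psi=0$. Each order of its expansion in $\psi$ solves classical problems of the type (\ref{ohm}), with Hall angles $\pm\theta$. These have unique solutions, so the branch is unique. Everything below is derived from (\ref{def}) and (\ref{current})--(\ref{connector}).

At $\theta=0$ the solution stays on the geodesic from $Q_L$ to $Q_R$, which makes the problem linear. At $\theta\ne0$ the edge condition forces it off the geodesic.

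\subsection{A scalar problem}

For a parameter $m\ge0$ consider
\begin{equation}
\Delta\beta=2m^2\sin2\beta,\qquad
\beta=0\ \text{on the contacts},\qquad \beta=\theta\ \text{on the edges}.
\label{SG}
\end{equation}
The constants $0$ and $\theta$ are a subsolution and a supersolution, so there is a solution with $0\le\beta\le\theta$. Let $\beta_H$ be the harmonic function with the same boundary values. The difference $\beta-\beta_H$ has bounded Laplacian and vanishes on the boundary. Odd reflection shows that it is $C^1$ on the closed rectangle.

A comparison principle holds, as for other sublinear equations \cite{BO}. Let $m>0$, and let $\beta_1,\beta_2\in[0,\theta]$ be a subsolution and a supersolution with $\beta_1\le\beta_2$ at the boundary. Put $\zeta_i=\pi/2-\beta_i$. If $\zeta_2/\zeta_1$ had an interior maximum $\lambda>1$, at that point we would have
\[
0\le\Delta(\lambda\zeta_1-\zeta_2)\le
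-2m^2\zeta_2\Big(\frac{\sin2\zeta_1}{\zeta_1}-\frac{\sin2\zeta_2}{\zeta_2}\Big)<0 .
\]
Hence $\beta_1\le\beta_2$. It follows that $\beta$ is unique, is even about both midlines of the rectangle, and decreases with $m$.

The linearized operator $-\Delta+4m^2\cos2\beta$ maps the positive function $\zeta=\pi/2-\beta$ to $2m^2(\sin2\zeta-2\zeta\cos2\zeta)\ge0$. It is therefore invertible with Dirichlet conditions, and $\beta$ is analytic in $m$.

\subsection{Solution of the matrix equations}

We use Pohlmeyer's relation between sigma models and the sine-Gordon equation \cite{Pohlmeyer}. Let $\tau_1,\tau_3$ be Pauli matrices and $\varepsilon=\tau_3\tau_1$, so that
\[
[\tau_3,\tau_1]=2\varepsilon,\qquad[\tau_3,\varepsilon]=2\tau_1,\qquad[\tau_1,\varepsilon]=-2\tau_3 .
\]
For $p^2+q^2=m^2$ consider the system $\partial_x\Psi=U\Psi$, $\partial_y\Psi=V\Psi$, with
\begin{equation}
\begin{aligned}
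U&=-\tfrac12\beta_y\,\tau_3+q\cos\beta\,\tau_1+p\sin\beta\,\varepsilon,\\
V&=\tfrac12\beta_x\,\tau_3+p\cos\beta\,\tau_1-q\sin\beta\,\varepsilon .
\end{aligned}
\label{lax}
\end{equation}
It is compatible, because $U_y-V_x+[U,V]=-\frac12(\Delta\beta-2m^2\sin2\beta)\tau_3$. We set $\Psi=1$ at the centre of the rectangle.

To treat the corners, define $h$ by $dh=-\partial_y\beta_H\,dx+\partial_x\beta_H\,dy$, with $h=0$ at the centre. It is odd about both midlines. At distance $\varrho$ from a corner, $h=\pm\nu\ln\varrho+O(1)$, where $\nu=2\theta/\pi<1$. The system for $\Phi=e^{-h\tau_3/2}\Psi$ has bounded diagonal coefficients and off-diagonal coefficients $O(\varrho^{-\nu})$. Thus $\Phi$ is continuous on the closed rectangle.

Now take $p=0$, $q=m$, and put
\[
Q=\Psi^{-1}\tau_3\Psi=\Phi^{-1}\tau_3\Phi .
\]
Its gradient is $O(\varrho^{-\nu})$, hence square-integrable. From (\ref{lax}),
\[
\partial_xQ=2m\cos\beta\;\Psi^{-1}\varepsilon\Psi,\qquad
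\partial_yQ=-2m\sin\beta\;\Psi^{-1}\tau_1\Psi,
\]
and therefore
\begin{equation}
\hat\jmath_x=2m\sigma\cos(\theta-\beta)\,\Psi^{-1}\tau_1\Psi,\qquad
\hat\jmath_y=2m\sigma\sin(\theta-\beta)\,\Psi^{-1}\varepsilon\Psi .
\label{j}
\end{equation}
One more differentiation gives
\[
\partial_x\hat\jmath_x=-\partial_y\hat\jmath_y
=2m\sigma\,\Psi^{-1}\big[\sin(\theta-\beta)\beta_x\tau_1+\cos(\theta-\beta)\beta_y\varepsilon\big]\Psi .
\]
The matrix $Q$ is constant along the contacts, where $\beta=0$. The current $\hat\jmath_y$ vanishes on the edges, where $\beta=\theta$. So $Q$ solves (\ref{problem}). It is analytic in $m$ and constant at $m=0$, hence it is the physical solution.

On the midline $y=W/2$ we have $U=m\cos\beta\,\tau_1$. This gives $Q_{R,L}=\tau_3e^{\pm\tau_1\psi/2}$, with
\begin{equation}
\psi=2m\int_0^L\cos\beta(x,W/2)\,dx .
\label{psi}
\end{equation}
This is a strictly increasing function of $m$ with range $[0,\infty)$. The right side of (\ref{connector}) now equals $I\tau_1$.

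On the midline $x=L/2$ we have $\Psi=e^{-\varepsilon\chi/2}$, where $\chi(y)=2m\int_{W/2}^y\sin\beta\,dy'$. There $\Psi^{-1}\tau_1\Psi=\tau_1\cos\chi+\tau_3\sin\chi$. Since $\chi$ is odd about the centre,
\begin{equation}
I=2m\sigma\int_0^W\cos\big(\theta-\beta(L/2,y)\big)\cos\chi(y)\,dy .
\label{I}
\end{equation}
Equations (\ref{SG}), (\ref{psi}) and (\ref{I}) already determine the transmission distribution. We next eliminate the differential equation.

\subsection{Going around the sample}

The transfer matrices of $\Phi$ along the four sides obey one relation, since transport around the boundary is trivial. For the semi-infinite strip, Fokas, Lenells and Pelloni \cite{FLP} used this ``global relation'' to solve the sine-Gordon problem with constant boundary values. In a rectangle the unknown data of all four sides remain coupled.

Put $E=p^2$ and $c_\pm=q\cos\theta\pm p\sin\theta$, so that $c_+c_-=m^2\cos^2\theta-E$. Removing the diagonal terms of (\ref{lax}) on the bottom and left sides gives
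\begin{equation}
\begin{aligned}
\varphi_1'&=c_+r\varphi_2,&\varphi_2'&=c_-\varphi_1/r,&
r(x)&=\exp\textstyle\int_{L/2}^x\beta_y(x',0)\,dx',\\
\varphi_1'&=p\,\tilde r\varphi_2,&\varphi_2'&=p\,\varphi_1/\tilde r,&
\tilde r(y)&=\exp\big(-\textstyle\int_{W/2}^y\beta_x(0,y')\,dy'\big).
\end{aligned}
\label{strings}
\end{equation}
The weights and their inverses are integrable, and reflection about the midpoint of a side inverts its weight. The transfer matrices of $\Phi$ are those of (\ref{strings}), multiplied on both sides by the same matrix $e^{{\rm const}\cdot\tau_3}$. This does not change their off-diagonal entries.

The reflection $x\to L-x$ acts on (\ref{lax}) as $p\to-p$ followed by conjugation with $\varepsilon$. The reflection $y\to W-y$ acts as $p\to-p$ followed by conjugation with $\tau_1$. So the bottom, top, left and right transfer matrices, taken towards increasing $x$ or $y$, have the form
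\[
M_b=\begin{pmatrix}a_1&c_+b\\c_-b&a_2\end{pmatrix},\quad
M_t=\begin{pmatrix}a_2&c_+b\\c_-b&a_1\end{pmatrix},
\]
\[
M_l=\begin{pmatrix}\alpha_1&p\gamma\\p\gamma&\alpha_2\end{pmatrix},\quad
M_r=\begin{pmatrix}\alpha_2&p\gamma\\p\gamma&\alpha_1\end{pmatrix}.
\]
Here $a_i,\alpha_i,b,\gamma$ are real entire functions of $E$, of order at most $1/2$. The determinants equal one, and $M_rM_b=M_tM_l$. This gives
\begin{gather*}
a_1a_2=1+(m^2\cos^2\theta-E)b^2,\qquad \alpha_1\alpha_2=1+E\gamma^2,\\
a_1\alpha_2-a_2\alpha_1=2\sin\theta\,Eb\gamma .
\end{gather*}
With $Z=(a_1\alpha_2+a_2\alpha_1)/2$ we arrive at the central identity,
\begin{equation}
\boxed{\,Z^2=\big[1+(m^2\cos^2\theta-E)\,b^2\big]\big[1+E\gamma^2\big]+\sin^2\theta\,E^2b^2\gamma^2 .}
\label{main}
\end{equation}

The observables are read off at $E=0$. First,
\[
\cosh\psi=\tfrac12{\rm Tr}\,(\tau_3M_b^{-1}\tau_3M_b)=1+2m^2\cos^2\theta\,b(0)^2 .
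\]
Second, on the left contact $\Psi=\tilde r^{-\tau_3/2}e^{-\tau_1\psi/4}$, and $\int\tilde r\,dy=\int\tilde r^{-1}dy=\gamma(0)$. Integrating (\ref{j}) over this contact, we obtain
\begin{equation}
\boxed{\,\sinh(\psi/2)=m\cos\theta\;b(0),\qquad I=2\sigma_{xx}\,m\,\gamma(0).}
\label{answer}
\end{equation}

Finally, (\ref{strings}) are Sturm--Liouville problems with integrable coefficients. The zeros of $b$ and $\gamma$ are their Dirichlet eigenvalues. These are simple and real, lie in $E>m^2\cos^2\theta$ and $E<0$ respectively, and obey Weyl's law \cite{Zettl}. This gives the first of two properties.
\begin{itemize}
\item[(A)] $b=b(0)\prod_n(1-E/z_n)$ and $\gamma=\gamma(0)\prod_n(1+E/y_n)$, with $b(0),\gamma(0)>0$. The sequences $z_n\sim(\pi n/L)^2$ and $y_n\sim(\pi n/W)^2$ are positive and strictly increasing.
\item[(B)] $Z(0)>0$, and both $Z(z_n)$ and $Z(-y_n)$ have the sign $(-1)^n$.
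\end{itemize}
To see (B), note that $a_i>0$ for $E\le0$ and $\alpha_i>0$ for $E\ge0$. By the oscillation theorem, $a_2(z_n)=1/a_1(z_n)$ has the sign $(-1)^n$. The same holds for $\alpha_2(-y_n)=1/\alpha_1(-y_n)$.

\section{Universality of Hall conductors}

Fix $m>0$. Call a triple $(b,\gamma,Z)$ of real entire functions {\it admissible} if it satisfies (\ref{main}), (A) and (B). We show that there is only one.

\subsection{Alternation}

For real $E$ we have $Z^2\ge0$. On the two half-axes this reads
\begin{align}
b^2R_1&\le1,& R_1&=(E-m^2)\cos^2\theta+\frac{E\sin^2\theta}{1+E\gamma^2}&&(E>0),
\label{R1}\\
\gamma^2R_2&\le1,& R_2&=|E|\,\frac{1+(m^2+|E|)\cos^2\theta\;b^2}{1+(m^2\cos^2\theta+|E|)\,b^2}&&(E<0).
\label{R2}
\end{align}
By (B), $Z$ has a zero $e_n$ in each interval $(z_{n-1},z_n)$, where $z_0=0$. At these {\it alternation points} of $b$, equality holds in (\ref{R1}). Likewise $\gamma$ has alternation points at which equality holds in (\ref{R2}).

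Thus each function oscillates, like a Chebyshev polynomial, within an envelope set by the other. The weight $R_1$ is nonincreasing in $\gamma^2$, and $R_2$ is nonincreasing in $b^2$. We need a version of the classical comparison argument of Chebyshev and Bernstein. The standard facts on entire functions used here are in \cite{Levin}.

\medskip\noindent{\bf Lemma.} {\it Let $f=f(0)\prod(1-E/z_n)$ be as in {\rm(A)}, and let $e_n\in(z_{n-1},z_n)$. Let $g$ be a real entire function of order at most $1/2$, with $g/f\to0$ along the negative and imaginary axes. If $|g(e_n)|\le|f(e_n)|$ for all $n$, then $|g(E)|<f(E)$ for all $E<e_1$.}

\medskip\noindent{\it Proof.} For real $|s|<1$, the function $u=f-sg$ has the sign of $f$ at each $e_n$. So it has zeros $x_n\in(e_n,e_{n+1})$, and $0<x_n<z_{n+1}$.

Suppose $u$ also has a zero with ${\rm Re}\,E<e_1$. Since $u$ is real, and positive both at $e_1$ and near $-\infty$, it has two such zeros $x',x''$, counted with multiplicity. Then
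\[
v=u\Big/\Big[(E-x')(E-x'')\prod_n(1-E/x_n)\Big]
\]
is entire of order at most $1/2$. On the imaginary axis $|1-E/x_n|\ge|1-E/z_{n+1}|$, so $v=O(1/|E|)$ there. The Phragm\'en--Lindel\"of theorem gives $v\equiv0$, which is impossible.

Now let $s\to\pm1$. By Hurwitz's theorem, $f\mp g$ has no zeros with ${\rm Re}\,E<e_1$. It is positive near $-\infty$, which proves the claim. $\square$

\medskip
For $f$ as in (A), $\ln|f|\sim L\,{\rm Re}\sqrt{-E}$ on every ray except the positive axis. We call $L$ the type of $f$. The condition $g/f\to0$ holds when $g$ is a function of the same kind with smaller type. After $E\to-E$ the lemma also applies to $\gamma$.

Every admissible triple obeys
\begin{gather}
\frac{\sinh W\sqrt E}{\sqrt E}\le\gamma(E)\le\frac{\sinh W\sqrt E}{\cos\theta\,\sqrt E}\qquad(E\ge0),
\label{gbound}\\
b(E)\le b_0(E)\equiv\frac{\sinh L\sqrt{m^2-E}}{\cos\theta\,\sqrt{m^2-E}}\qquad(E\le m^2).
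\label{bbound}
\end{gather}
Indeed, $|E|\cos^2\theta\le R_2\le|E|$ and $R_1\ge(E-m^2)\cos^2\theta$. For each inequality, take as $f$ the function claimed to be larger. If it is the explicit function, its points $e_n$ are those where the sine equals $\pm1$. Change the type of the explicit function slightly so that the lemma applies, and pass to the limit.

\subsection{Uniqueness}

We use a sliding argument. Let $(b,\gamma,Z)$ be admissible. Let $b_\lambda,\gamma_\lambda$ be the functions constructed in Section 2 for the rectangle $\lambda L\times\lambda W$ and the same $m$. Rescaling lengths trades $\lambda$ for $m$, so these functions are continuous in $\lambda$.

Consider the set of $\lambda>1$ for which $\gamma\le\gamma_\lambda$ on $[0,\infty)$. It is closed in $(1,\infty)$. By (\ref{gbound}),
\begin{equation}
\frac{\gamma_\lambda(E)}{\gamma(E)}\ge\cos\theta\,\frac{\sinh\lambda W\sqrt E}{\sinh W\sqrt E}\ge\lambda\cos\theta ,
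\label{slide}
\end{equation}
so it contains all $\lambda>1/\cos\theta$.

Let $\lambda$ belong to the set. Then $R_1[\gamma]\ge R_1[\gamma_\lambda]$, so (\ref{R1}) gives $|b|\le|b_\lambda|$ at the alternation points of $b_\lambda$. By the lemma, $b<b_\lambda$ for $E\le0$. Hence $R_2[b]\ge R_2[b_\lambda]$, and the lemma gives the strict inequality $\gamma<\gamma_\lambda$ for $E\ge0$. By (\ref{slide}), $\gamma_\lambda/\gamma\to\infty$ as $E\to\infty$, locally uniformly in $\lambda>1$. The set is therefore open, and so it is all of $(1,\infty)$.

Letting $\lambda\to1$ gives $\gamma\le\gamma_1$ for $E\ge0$ and $b\le b_1$ for $E\le0$. The same argument for $\lambda<1$, starting from $\lambda<\cos\theta$, gives the opposite inequalities. So $b=b_1$ and $\gamma=\gamma_1$, and (B) fixes the sign of $Z$. We have proved the following law.

\medskip\noindent{\bf Generalized Ohm's law with a Hall term.} {\it For all $L,W,m>0$ and $0\le\theta<\pi/2$, Eq.~(\ref{main}) has exactly one solution with the properties {\rm(A)} and {\rm(B)}. As $m$ runs over $(0,\infty)$, Eq.~(\ref{answer}) gives $I(\psi)$ for every $\psi>0$. This holds for every simply connected sample with conformal aspect ratio $W/L$.}

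\medskip
At $\theta=0$ the solution is $b=\sinh(qL)/q$, $\gamma=\sinh(pW)/p$, $Z=\cosh qL\cosh pW$. Then $\psi=2mL$ and $I=\sigma_{xx}w\psi$, which is Nazarov's result. In general, (\ref{psi}) and (\ref{gbound}) give
\begin{equation}
\sigma_{xx}w\psi\le I(\psi)\le\sigma_{xx}w\psi/\cos^2\theta .
\label{apriori}
\end{equation}

\section{Circuit theory}

The total current has the connector form (\ref{connector}). A Hall conductor can therefore be used as a circuit element alongside the diffusive conductor, the tunnel junction and the point contact of \cite{Nazarov}. Its characteristic is found as follows.
\begin{itemize}
\item[I.] Find $w$ from the conductance $\sigma_{xx}w$ of the same sample without the Hall term. Set $L=1$, $W=w$.
\item[II.] For each $m>0$, take the admissible solution of (\ref{main}). Equivalently, solve (\ref{SG}).
\item[III.] Read off $\psi$ and $I$ from (\ref{answer}), or from (\ref{psi}) and (\ref{I}). Eliminate $m$.
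\item[IV.] For a single sample, obtain the distribution from (\ref{density}). In a network, give the element the characteristic $I_N(\phi)=-iI(i\phi)$ and impose current conservation at the nodes.
\end{itemize}

\section{Examples and results}

\subsection{A closed formula}

From now on $\theta>0$. Put $t=\tan\theta$ and define
\begin{equation}
\Xi(\psi)=\frac\psi\pi\int_0^\infty\frac{d\kappa}{\kappa^2}
\ln\Big(1+t^2\kappa^2\,\frac{\tanh^2\sqrt{\kappa^2+\psi^2/4}}{\kappa^2+\psi^2/4}\Big).
\label{Xi}
\end{equation}
{\it For each $\theta$ and each $w_0>0$ there are $C,c>0$ such that, for all $w\ge w_0$ and $\psi>0$,}
\begin{equation}
\big|\,I(\psi)/\sigma_{xx}-w\psi-\Xi(\psi)\,\big|\le C\psi\,e^{-cw(1+\psi)} .
\label{edge}
\end{equation}
The term $w\psi$ is the bimodal law of the bulk. The term $\Xi$ comes from the edges. It is independent of the shape and exact in the Hall angle.

To prove (\ref{edge}), choose the unit of length so that $m^2+L^{-2}=1$. Then $1\le L\le W/w_0$. Since $\psi\le2mL$, we also have $W\ge w(1+\psi)/\sqrt5$. For bounded $W$ the claim follows from (\ref{apriori}), because $\Xi/\psi$ is bounded. So let $W$ be large, and write $\delta$ for any quantity that is uniformly $O(e^{-cW})$. The constant $c$ may decrease from line to line.

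\medskip\noindent{\it The function $b$.} At the first alternation point, $b(e_1)^{-2}=R_1\le e_1-m^2\cos^2\theta$. Since $b$ decreases on $(-\infty,z_1)$, the bound (\ref{bbound}) gives
\[
e_1\ge m^2\cos^2\theta+b_0(m^2\cos^2\theta)^{-2}\ge c .
\]
In the last step the first term suffices if $mL\ge1$, and the second otherwise.

By (\ref{gbound}), $1+E\gamma^2\ge\cosh^2W\sqrt E$. Hence $R_1(e_n)\le(e_n-m^2+\mu)\cos^2\theta$ for all $n$, where
\[
\mu=t^2\sup_{E\ge e_1}E\cosh^{-2}(W\sqrt E)=\delta .
\]
The lemma, used as for (\ref{bbound}), gives $b_0(E+\mu)\le b(E)\le b_0(E)$ for $E\le0$. The product formula for $b_0$ shows that $|\partial_E\ln b_0|\le CL^2$ for $E\le\mu$. Therefore $b=b_0(1+\delta)$ on the whole half-axis $E\le0$.

By (\ref{answer}), $\psi=2mL(1+\delta)$. At $E=-\kappa^2$, Eq.~(\ref{R2}) becomes
\begin{equation}
R_2=\frac{\kappa^2}{K(\kappa)}(1+\delta),\qquad
K=1+t^2\kappa^2\frac{\tanh^2qL}{q^2},\qquad q^2=m^2+\kappa^2 .
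\label{K}
\end{equation}

\medskip\noindent{\it The function $\gamma$.} We build a trial function by the method of Bernstein and Szeg\H o. The poles of $K$ lie at $\kappa^2\le-1$. In the strip $|{\rm Im}\,\kappa|\le1/2$ it is bounded and equals $\sec^2\theta+O(\kappa^{-2})$, uniformly in $m$ and $L$. On the real axis $K\ge1$. So $\ln K$ is analytic in a strip of fixed width.

Define the Wiener--Hopf factor
\[
S(p)=\exp\Big(\frac p\pi\int_0^\infty\frac{\ln K(\kappa)\,d\kappa}{p^2+\kappa^2}\Big),\qquad{\rm Re}\,p>0 .
\]
By a contour shift it extends to ${\rm Re}\,p\ge-\eta$, for a fixed $\eta>0$. There it is bounded, bounded away from zero, and equal to $\sec\theta+O(1/p)$. Moreover
\[
|S(i\kappa)|^2=K(\kappa),\qquad S(0)=1,\qquad
S'(0)=\frac1\pi\int_0^\infty\frac{\ln K}{\kappa^2}\,d\kappa .
\]
By the Paley--Wiener theorem, $S=\sec\theta+\int_0^\infty k(y)e^{-py}dy$, with $k$ real and $\int k^2e^{2\eta y}dy\le C$. Cut the integral off at $y=W$ and call the result $S_W$. For ${\rm Re}\,p\ge0$ this changes $S$ and $S'$ by $\delta$.

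For $W'$ close to $W$ put
\[
H(p)=e^{pW'}S_W(p),\qquad f(p^2)=\frac{H(p)-H(-p)}{2p}.
\]
The function $f$ is entire of order $1/2$. In the right half-plane $H(-p)/H(p)$ is analytic and bounded, with modulus one on the boundary. Its modulus inside is thus less than one, so $f$ vanishes only on the negative axis. There
\[
f(-\kappa^2)=\kappa^{-1}|H(i\kappa)|\sin\arg H(i\kappa),
\]
and the phase $\arg H=\kappa W'+O(1)$ increases strictly from zero. So $f$ has the form required of $\gamma$ in (A), with type $W'$.

Both $f^2$ and $\gamma^2$ are bounded by envelopes of the form $K(1+\delta)/\kappa^2$, and each reaches its envelope at its own alternation points. Apply the lemma in both directions, with $W'>W$ and with $W'<W$, multiplying $f$ by a suitable constant $1+\delta$. Letting $W'\to W$, we obtain
\[
\gamma(0)=\big(W+S'(0)\big)(1+\delta).
\]
Now (\ref{answer}) gives $I/(\sigma_{xx}\psi)=w+\Xi(2mL)/(2mL)+\delta$. Finally $\psi\,\partial_\psi(\Xi/\psi)$ is bounded, so we may replace $2mL$ by $\psi$. This proves (\ref{edge}).

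\subsection{Any shape: the number of extra channels}

Substitute $\kappa=\psi s/2$ in (\ref{Xi}) and let $\psi\to\infty$:
\[
\Xi\to\frac2\pi\int_0^\infty\frac{ds}{s^2}\ln\frac{1+s^2\sec^2\theta}{1+s^2}=2(\sec\theta-1).
\]
The error in (\ref{edge}) vanishes in this limit for every fixed $w$. So the smoothed number of channels with $\xi_n<\xi$ is
\begin{equation}
\tfrac12I(2\xi)=\sigma_{xx}w\,\xi+\Big(\sqrt{\sigma_{xx}^2+\sigma_H^2}-\sigma_{xx}\Big)+o(1),
\qquad\xi\to\infty .
\label{sum}
\end{equation}
{\it At fixed $\sigma_{xx}$, the Hall term adds $\sqrt{\sigma_{xx}^2+\sigma_H^2}-\sigma_{xx}$ channels, whatever the shape.} A linear function $I=G\psi$ has no such constant term. So the bimodal law fails for every simply connected sample with $\sigma_H\ne0$.

\subsection{Wide samples}

We have ${\rm Re}(\tanh q/q)>0$ for $|{\rm Im}\,q|<\pi/2$. Hence (\ref{Xi}), with the principal logarithm, is analytic for $|{\rm Im}\,\psi|<\pi$. By (\ref{def}) and (\ref{apriori}), $I/\sigma_{xx}=O(w)$ on compact subsets of this strip. The two-constants theorem then turns (\ref{edge}) into
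\[
I=\sigma_{xx}\big[w\psi+\Xi(\psi)+O(e^{-cw})\big]
\]
on every such subset. This gives all current cumulants with exponentially small error. Up to that error, the first two are
\begin{gather}
G=\sigma_{xx}\Big[w+\frac1\pi\int_0^\infty\frac{\ln(1+t^2\tanh^2\kappa)}{\kappa^2}\,d\kappa\Big],\\
\Big\langle\sum_nT_n(1-T_n)\Big\rangle=\frac G3-\frac{\sigma_{xx}t^2}{\pi}\int_0^\infty
\frac{\tanh\kappa\,(\tanh\kappa-\kappa\cosh^{-2}\kappa)}{\kappa^4\,(1+t^2\tanh^2\kappa)}\,d\kappa .
\label{widenoise}
\end{gather}
The conductance is also accessible by the classical methods of \cite{Wick,RG}. For $\xi>0$, the limiting edge contribution to the density is $(\sigma_{xx}/\pi)\,{\rm Im}\,\Xi(2\xi+i\pi)$.

The point $T=1$ is special. Put $\psi=i\phi$ and $a=(\pi^2-\phi^2)/4$, and use
\[
\frac{\tanh q}q=\sum_{n\ge0}\frac2{q^2+\pi^2(n+1/2)^2},\qquad q^2=\kappa^2-\phi^2/4 .
\]
Substitute $\kappa=as$. As $\phi\to\pi$, the quantity $\kappa\tanh q/q$ tends to $2s$ and is bounded by $Cs$. Since $\int_0^\infty s^{-2}\ln(1+4t^2s^2)\,ds=2\pi t$, dominated convergence gives
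\begin{equation}
-i\sigma_{xx}\Xi(i\phi)\sim\frac{4\sigma_H}{\pi-\phi}.
\end{equation}
A single channel with $T=1$ contributes $2\tan(\phi/2)\sim4/(\pi-\phi)$ to $I_N$. Thus {\it the edge term contains exactly $\sigma_H$ perfectly transmitted channels}, although the bulk is a diffusive metal. In this statement the limit $w\to\infty$ is taken before $\phi\to\pi$.

These channels can be seen in (\ref{widenoise}). At large $t$ the edges add $\sigma_H$ to $G$, to leading order, and the subtracted term is $\sigma_H/3$. The added current is therefore noiseless to that order.

\subsection{Long samples}

Now let $L\to\infty$ at fixed $W$ and $m$, within the semiclassical theory. Centre the rectangles at a common point. By the comparison principle, $\beta$ increases with $L$ and converges. Any translate of a rectangle along $x$ fits into a longer one, so the limit depends only on $y$. If $\beta_0$ is its value at $y=W/2$, then
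\[
\beta'^2=4m^2(\sin^2\beta-\sin^2\beta_0).
\]

At distance at least $D$ from both contacts, $\beta(x,W/2)$ lies between $\beta_0$ and the central value for a rectangle of length $2D$. So (\ref{psi}) gives $\psi/2L\to m\cos\beta_0$. In (\ref{I}), the equation $\chi'=2m\sin\beta$ is solved by
\[
\cos\chi=\frac{\cos\beta}{\cos\beta_0},\qquad \sin\chi=\frac{\beta'}{2m\cos\beta_0}.
\]

On the scale $\xi\sim L$ the kernel in (\ref{def}) becomes a step. Therefore $I/2$ tends to the number $N(\xi)$ of channels with $\xi_n<\xi=\psi/2$. Changing the integration variable from $y$ to $\beta$, we find
\begin{equation}
w\xi=\cos\beta_0\int_{\beta_0}^\theta\frac{d\beta}{\sqrt{\sin^2\beta-\sin^2\beta_0}},\qquad
N=\frac{\sigma}{\cos\beta_0}\int_{\beta_0}^\theta
\frac{\cos(\theta-\beta)\cos\beta\,d\beta}{\sqrt{\sin^2\beta-\sin^2\beta_0}},
\end{equation}
with $0<\beta_0<\theta$. These elliptic integrals give the whole semiclassical spectrum of Lyapunov exponents $\xi_n/L$ of the strip.

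As $\beta_0\to\theta$ we get $N\simeq w\xi\,\sigma^2/\sigma_{xx}$. The most open channels thus follow the bimodal law of a wire with resistivity $\sigma_{xx}/\sigma^2$. This agrees with the quasi-one-dimensional universality found in \cite{XRS}.

As $\beta_0\to0$ we get
\[
N-\sigma_{xx}w\xi\to\sigma\int_0^\theta\sin(\theta-\beta)\,d\beta=\sigma-\sigma_{xx}.
\]
This recovers (\ref{sum}) for long samples without using the functional equation.

\begin{thebibliography}{99}
\bibitem{Dorokhov} O. N. Dorokhov, Solid State Commun. {\bf 51}, 381 (1984).
\bibitem{Nazarov} Yu. V. Nazarov, {\it Generalized Ohm's Law}, arXiv preprint (October 1994).
\bibitem{Limits} Yu. V. Nazarov, Phys. Rev. Lett. {\bf 73}, 134 (1994).
\bibitem{XRS} S. Xiong, N. Read and A. D. Stone, Phys. Rev. B {\bf 56}, 3982 (1997); cond-mat/9701077.
\bibitem{ML} D. L. Maslov and D. Loss, Phys. Rev. Lett. {\bf 71}, 4222 (1993).
\bibitem{KY} D. E. Khmel'nitskii and M. Yosefin, Surf. Sci. {\bf 305}, 507 (1994).
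\bibitem{Connector} Yu. V. Nazarov, Superlattices Microstruct. {\bf 25}, 1221 (1999).
\bibitem{GG} D. Gaspard and A. Goetschy, {\it Transmission eigenvalue distribution in disordered media from radiant field theory}, Phys. Rev. Research (2025).
\bibitem{KSO} E. Khalaf, M. A. Skvortsov and P. M. Ostrovsky, Phys. Rev. B {\bf 93}, 125405 (2016); arXiv:1511.02227.
\bibitem{Wick} R. F. Wick, J. Appl. Phys. {\bf 25}, 741 (1954); H. J. Lippmann and F. Kuhrt, Z. Naturforsch. {\bf 13a}, 462 (1958).
\bibitem{RG} R. W. Rendell and S. M. Girvin, Phys. Rev. B {\bf 23}, 6610 (1981).
\bibitem{AL} D. A. Abanin and L. S. Levitov, Phys. Rev. B {\bf 78}, 035416 (2008); arXiv:0804.4043.
\bibitem{LL} L. S. Levitov and G. B. Lesovik, JETP Lett. {\bf 58}, 230 (1993).
\bibitem{Pruisken} A. M. M. Pruisken, Nucl. Phys. B {\bf 235}, 277 (1984).
\bibitem{Rejaei} B. Rejaei, Phys. Rev. B {\bf 53}, R13235 (1996).
\bibitem{BO} H. Brezis and L. Oswald, Nonlinear Anal. {\bf 10}, 55 (1986).
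\bibitem{Pohlmeyer} K. Pohlmeyer, Commun. Math. Phys. {\bf 46}, 207 (1976).
\bibitem{FLP} A. S. Fokas, J. Lenells and B. Pelloni, J. Nonlinear Sci. {\bf 23}, 241 (2013); A. S. Fokas and B. Pelloni, arXiv:0912.1758.
\bibitem{Zettl} A. Zettl, {\it Sturm--Liouville Theory} (AMS, Providence, 2005), Chapter 4.
\bibitem{Levin} B. Ya. Levin, {\it Lectures on Entire Functions} (AMS, Providence, 1996).
\end{thebibliography}

\end{document}
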